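\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Supp}{supp}

\begin{document}
\begin{center}
{\Large\bf Continuity of convolution of test functions\\[2mm]
on locally compact groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $G$ be a locally compact group, $b\colon E_1\times E_2\to F$ a continuous bilinear map, and $t\leq r+s$ in $\N_0\cup\{\infty\}$. We determine exactly when the convolution map $C^r_c(G,E_1)\times C^s_c(G,E_2)\to C^t_c(G,F)$ is continuous, derivatives being taken along one-parameter subgroups. Birth and Gl\"ockner settled this for Lie groups and for $r=s=t=0$. In general their three conditions do not suffice. There is exactly one further obstruction, and it appears when the dimension of $G$ reaches the bounding number $\bb$. We also solve the problem for Bruhat's test functions, where this obstruction is absent. In particular, Bruhat's space $\cD(G)$ is a topological algebra if and only if $G$ is $\sigma$-compact.
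\end{abstract}
{\footnotesize {\em Classification}: 22D15, 46F05 (Primary); 03E17, 22D05, 43A15, 46A13.}

\section*{Introduction and statement of results}

Joint continuity of convolution on $C^\infty_c(\R^n)$ was proved in \cite{Hir}. Gl\"ockner \cite{G1} derived it from a criterion for bilinear maps on direct sums, and Birth and Gl\"ockner \cite{BG} went on to characterize continuity for vector-valued $C^r_c$-functions on Lie groups. On other locally compact groups, they treat only the case without derivatives. The same restriction is made in \cite{G2}, where a stronger continuity property is studied. We remove the Lie hypothesis from these results, for all orders of differentiability. It turns out that the characterization changes.

Let $G$ be a locally compact group with left Haar measure $\lambda_G$. The continuous one-parameter subgroups of $G$ form a topological Lie algebra $\cg$. As a topological vector space, $\cg\cong\R^I$ for some set $I$, and we put $\dim G:=|I|$. There are two established kinds of test functions on $G$, both recalled in Section~\ref{prel}.
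\begin{itemize}
\item Differentiation along one-parameter subgroups \cite{Ris,BCR}, with the topology of \cite{BN,Nik}, yields spaces $C^r_c(G,E)$.
\item Approximation by Lie groups yields spaces $\cD^r(G,E)$. Here $\cD^\infty(G,\R)$ is the space $\cD(G)$ of Bruhat \cite{Bru}.
\end{itemize}
On a Lie group, both are the usual spaces of test functions.

Throughout, $b\colon E_1\times E_2\to F$ is a non-zero continuous bilinear map between locally convex spaces, and $r,s,t\in\N_0\cup\{\infty\}$ satisfy $t\leq r+s$. So that convolutions exist, we assume:
\begin{itemize}
\item[(I)] Each continuous map from a compact set $K\sub G$ to $F$ has a weak integral in $F$ with respect to each Radon measure on $K$.
\end{itemize}
This is automatic if $G$ is discrete or $F$ is quasi-complete, and it follows from the completeness assumptions of \cite{BG} (see Lemma~A.1 there). The formula
\[
(\gamma*\eta)(x):=\int_G b(\gamma(y),\eta(y^{-1}x))\,d\lambda_G(y)
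\]
then defines bilinear maps (Lemma~\ref{formula})
\begin{align*}
\beta&\colon C^r_c(G,E_1)\times C^s_c(G,E_2)\to C^t_c(G,F),\\
\beta_\cD&\colon \cD^r(G,E_1)\times \cD^s(G,E_2)\to \cD^t(G,F).
\end{align*}

\noindent{\bf Definition} (\cite{BG}). The map $b$ \emph{admits product estimates} if, whenever continuous seminorms $p_{ij}$ on $F$ are given for $i,j\in\N$, one can find continuous seminorms $p_i$ on $E_1$ and $q_j$ on $E_2$ with $p_{ij}(b(v,w))\leq p_i(v)q_j(w)$ for all $i,j,v,w$.\medskip

The \emph{bounding number} $\bb$ is the least cardinality of a family of functions $\N\to\N$ whose members are not all eventually dominated by one function. One has $\aleph_1\leq\bb\leq 2^{\aleph_0}$ (see \cite{Bla}).\medskip

\noindent{\bf Theorem A.} \emph{If $G$ is compact, then $\beta$ is continuous. For any other locally compact group, the following four conditions together are necessary and sufficient for continuity of $\beta$:}
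\begin{itemize}
\item[(a)] \emph{$G$ is $\sigma$-compact;}
\item[(b)] \emph{if $t=\infty$ and $\dim G>0$, then $r=s=\infty$;}
\item[(c)] \emph{$b$ admits product estimates;}
\item[(d)] \emph{if $t\geq1$ and $\dim G\geq\bb$, then $r\geq1$ and $s\geq1$.}
\end{itemize}

Condition (d) is void if $G$ is a Lie group or $t=0$. Hence the theorem contains \cite[Theorem~A and Proposition~6.1]{BG}.

To illustrate (d), consider real-valued functions, for which (c) always holds. On the $\sigma$-compact abelian group $\R\times\T^{\R}$, convolution is continuous as a map $C^1_c\times C^1_c\to C^2_c$, but discontinuous as a map $C^\infty_c\times C^0_c\to C^1_c$. On $\R\times\T^{\aleph_1}$, the map $C^1_c\times C^0_c\to C^1_c$ is continuous if and only if $\bb>\aleph_1$. This fails under the continuum hypothesis (CH) and holds under Martin's axiom with $\neg$CH. Thus continuity of this particular map is independent of ZFC. The cardinal $\bb$ plays a comparable role for products of CW complexes \cite{BT}.

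For Bruhat's spaces, the three conditions of Birth and Gl\"ockner remain the right ones, however large the group.\medskip

\noindent{\bf Theorem B.} \emph{If $G$ is compact, then $\beta_\cD$ is continuous. For any other locally compact group, $\beta_\cD$ is continuous if and only if {\rm(a)}, {\rm(b)} and {\rm(c)} hold.}\medskip

In particular, each of $C^\infty_c(G)$ and $\cD(G)$ is a topological algebra exactly when $G$ is $\sigma$-compact. We also obtain the extension of \cite[Theorem~C]{G2} to all locally compact groups.\medskip

\noindent{\bf Corollary C.} \emph{Whether or not $G$ is compact, $\beta$ admits product estimates if and only if {\rm(a)--(d)} hold, and $\beta_\cD$ does so if and only if {\rm(a)--(c)} hold.}\medskip

Two ideas are taken from earlier work. One is the continuity criterion of \cite{G1}. The other, from \cite{BG}, is to test continuity on translates whose products form a locally finite family.

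Two new difficulties have to be overcome. First, $C^r_K(G)$ is not normable if $r\geq1$, $\dim G$ is infinite and $K$ has interior points, and for $\dim G\geq\bb$ a sequence of seminorms need not have an upper bound. We replace such bounds by an interpolation inequality which confines all directions of differentiation but one to a fixed compact set (Lemma~\ref{interpol}). Second, $\cD(G)$ is in general an uncountable direct limit, whereas the criterion concerns countable ones. We reduce to the countable case by splitting the algebra along a well-ordered chain of compact normal subgroups. Such chains are a classical tool, going back to Pontryagin's Lie series.\medskip

\noindent{\bf Structure of the article.} Sections~\ref{prel} and~\ref{basic} contain preparatory material, whose proofs are deferred to Appendix~\ref{app}. Sections~\ref{nonsigma} and~\ref{orders} show that (a), (b) and (d) are necessary. Theorem~A is completed in Section~\ref{sigma}, Theorem~B in Section~\ref{bruhat}, and Corollary~C is proved in Section~\ref{prodest}.

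\section{Preliminaries and notation}\label{prel}

Locally convex spaces are real and Hausdorff, and direct limits are locally convex direct limits.\medskip

\noindent{\bf Locally compact groups.} Let $\cN(G)$ be the set of compact subgroups $N$ which are normal in some open subgroup $H$ such that $H/N$ is a Lie group. We write $\rho\colon H\to H/N$ for the quotient map. The following facts are standard; see \cite{MZ} and \cite[Chapters~3, 4 and Appendix~2]{HM}.
\begin{itemize}
\item[(S1)] Each identity neighbourhood contains a member of $\cN(G)$ (Gleason--Yamabe). The set $\cN(G)$ is stable under conjugation and finite intersections.
\item[(S2)] With the compact-open topology, the set $\cg$ of continuous homomorphisms $X\colon\R\to G$ is a topological Lie algebra whose underlying space is isomorphic to some $\R^I$. The action $\Ad_xX:=xX(\cdot)x^{-1}$ is jointly continuous and is by Lie algebra automorphisms.
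\item[(S3)] For $N$ and $H$ as above, $X\mapsto\rho\circ X$ is a continuous surjective homomorphism from $\cg$ to the Lie algebra of $H/N$.
\end{itemize}
We fix an identification $\cg=\R^I$. Each compact subset of $\cg$ then lies in a box $\prod_{\alpha\in I}[-c_\alpha,c_\alpha]$ with $c_\alpha\in\N$. For compact sets $K\sub G$ and $C\sub\cg$, the set $\Ad_KC:=\{\Ad_xX\colon x\in K,\,X\in C\}$ is compact.\medskip

\noindent{\bf Function spaces.} For a map $\gamma\colon G\to E$ to a locally convex space, put
\[
D_X\gamma(x):=\frac{d}{du}\Big|_{u=0}\gamma(xX(u)),\qquad
d^k\gamma(x;X_1,\ldots,X_k):=D_{X_1}\cdots D_{X_k}\gamma(x),
\]
and $d^0\gamma:=\gamma$. We call $\gamma$ a \emph{$C^r$-map} if $d^k\gamma\colon G\times\cg^k\to E$ exists and is continuous for all finite $k\leq r$. The space $C^r_K(G,E)$ of $C^r$-maps supported in a compact set $K$ is topologized by the seminorms
\[
\|\gamma\|_{k,C,p}:=\max_{0\leq j\leq k}\ \sup\{p(d^j\gamma(x;X_1,\ldots,X_j))\colon x\in G,\ X_1,\ldots,X_j\in C\}.
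\]
Here $k\leq r$ is finite, $C\sub\cg$ is compact, and $p$ is a continuous seminorm on $E$. Every continuous seminorm on $C^r_K(G,E)$ is majorized by one of these. For $N\in\cN(G)$, let $C^r_{K,N}(G,E)$ be the topological subspace of those $\gamma$ with $\gamma(xn)=\gamma(x)$ for all $x\in G$ and $n\in N$. We set
\[
C^r_c(G,E):=\varinjlim_K C^r_K(G,E),\qquad \cD^r(G,E):=\varinjlim_{K,N}C^r_{K,N}(G,E).
\]
The inclusion $\cD^r(G,E)\to C^r_c(G,E)$ is continuous. In statements valid for both scales, we write $\cT^r$ for $C^r_c$ or $\cD^r$, and $\beta_\cT$ for $\beta$ or $\beta_\cD$. If $\dim G=0$, then $\cT^r=\cT^0$ for all $r$.

On a Lie group, it is well known that a continuous map is $C^r$ in the classical sense if its iterated derivatives of order $\leq r$ along left invariant vector fields exist and are continuous. The seminorms above then give the usual topology \cite[Lemma~1.8]{BG}.

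\begin{la}\label{calculus}
Let $\gamma$ be $C^r$ and $k\leq r$. Then $d^k\gamma(x;\cdot)$ is $k$-linear, and for any two adjacent arguments,
\[
d^k\gamma(x;\ldots,X,Y,\ldots)-d^k\gamma(x;\ldots,Y,X,\ldots)=d^{k-1}\gamma(x;\ldots,[X,Y],\ldots).
\]
\end{la}

\begin{la}\label{transl}
For $g,h\in G$, the map $\gamma\mapsto\gamma(g\,\cdot\,h)$ is a topological automorphism of $\cT^r(G,E)$.
\end{la}

\begin{la}\label{finite}
For each $N\in\cN(G)$ there is a finite set $C_N\sub\cg$ with the following property. For each compact $C\sub\cg$ and finite $k\leq r$, there is $c>0$ such that $\|\cdot\|_{k,C,p}\leq c\|\cdot\|_{k,C_N,p}$ on all spaces $C^r_{K,N}(G,E)$.
\end{la}

We write $\check\psi(x):=\psi(x^{-1})$. The next lemma supplies test functions.

\begin{la}\label{supply}
Let $K\sub G$ be a compact identity neighbourhood and $X\in\cg$. There are $N\in\cN(G)$, a corresponding $H$, and a compact symmetric set $\bar K\sub H/N$ as follows. Let $\cS$ consist of the functions $\psi=\bar\psi\circ\rho$ with $\bar\psi\in C^\infty_{\bar K}(H/N)$, extended by $0$ outside $H$. Then:
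\begin{itemize}
\item[\rm(i)] $\cS\sub C^\infty_{K,N}(G,\R)$, and $\cS$ is stable under $D_X$ and $\psi\mapsto\check\psi$.
\item[\rm(ii)] Some $\psi\in\cS$ satisfies $\psi(1)\neq0$ and, if $X\neq0$, also $D_X\psi(1)\neq0$.
\item[\rm(iii)] For $v\in E$ and each continuous seminorm $P$ on $\cT^r(G,E)$, there are a finite $k\leq r$ and $c>0$ with $P(\psi v)\leq c\|\bar\psi\|_{C^k}$ for all $\psi\in\cS$.
\end{itemize}
\end{la}

\noindent{\bf Bilinear maps on direct limits.} We use Gl\"ockner's criterion \cite[Corollary~2.5]{G1} in the following form.

\begin{la}\label{criterion}
Let $V=\varinjlim V_i$ and $W=\varinjlim W_j$ be direct limits of ascending sequences, and let $\theta\colon V\times W\to Z$ be a bilinear map to a locally convex space. Suppose that, for each continuous seminorm $Q$ on $Z$, there are continuous seminorms $P_i,P_{ij}$ on $V_i$ and $P'_j,P'_{ij}$ on $W_j$ such that, on $V_i\times W_j$,
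\[
Q(\theta(v,w))\leq
\begin{cases}P_i(v)P'_{ij}(w)&\text{if }i\leq j,\\ P_{ij}(v)P'_j(w)&\text{if }i>j.\end{cases}
\]
Then $\theta$ is continuous.
\end{la}

\section{Derivatives of convolutions}\label{basic}

\begin{la}\label{formula}
Let $K,L\sub G$ be compact, $\gamma\in C^r_K(G,E_1)$ and $\eta\in C^s_L(G,E_2)$. Then $\gamma*\eta\in C^{r+s}_{KL}(G,F)$, and $\gamma*\eta$ is right $N$-invariant if $\eta$ is. For finite $k\leq r$ and $\ell\leq s$,
\begin{multline}\label{der}
d^{k+\ell}(\gamma*\eta)(x;X_1,\ldots,X_k,Y_1,\ldots,Y_\ell)\\
=\int_K b\big(d^k\gamma(y;\Ad_{y^{-1}x}X_1,\ldots,\Ad_{y^{-1}x}X_k),\,d^\ell\eta(y^{-1}x;Y_1,\ldots,Y_\ell)\big)\,d\lambda_G(y).
\end{multline}
If $p,p_1,p_2$ are continuous seminorms with $p(b(v,w))\leq p_1(v)p_2(w)$ for all $v,w$, then
\begin{equation}\label{est}
\|\gamma*\eta\|_{k+\ell,C,p}\leq\lambda_G(K)\,\|\gamma\|_{k,\Ad_LC,p_1}\|\eta\|_{\ell,C,p_2}
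\end{equation}
for each compact set $C\sub\cg$. Moreover,
\begin{equation}\label{equiv}
(\gamma*\eta)(g\,\cdot\,h)=\gamma(g\,\cdot)*\eta(\cdot\,h)\qquad(g,h\in G).
\end{equation}
\end{la}

Taking $K=L=G$ in \eqref{est} gives the first assertion of Theorem~A:

\begin{cor}\label{compact}
For compact $G$, the map $\beta$ is continuous.
\end{cor}

\section{The obstruction for non-$\sigma$-compact groups}\label{nonsigma}

This section and the next treat $\beta$ and $\beta_\cD$ together. Call two families $(g_i)_{i\in J}$ and $(h_j)_{j\in J}$ in $G$ \emph{dispersed} if each compact set contains $g_ih_j$ for only finitely many pairs $(i,j)$. We quote three known facts.

\begin{la}\label{quoted}
\begin{itemize}
\item[\rm(i)] If $G$ is $\sigma$-compact but not compact, there are dispersed families with $J=\N$ \cite[Lemma~6.2]{BG}.
\item[\rm(ii)] If $G$ is not $\sigma$-compact, there are dispersed families with $J$ uncountable \cite[Lemma~4.4]{BG}.
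\item[\rm(iii)] If $J$ is uncountable, there are numbers $c_{ij}>0$ for $i,j\in J$ such that no family $(u_i)_{i\in J}$ of positive numbers satisfies $c_{ij}\leq u_iu_j$ for all $i,j$ \cite{Bis}, \cite[Lemma~4.1]{BG}.
\end{itemize}
\end{la}

All necessary conditions will be read off from one lemma.

\begin{la}\label{test}
Assume that $\beta_\cT$ is continuous and that there are dispersed families indexed by $J$. For $i,j\in J$, let $k_{ij}\leq t$ be finite, $C_{ij}\sub\cg$ compact, and $p_{ij}$ a continuous seminorm on $F$. Then there are continuous seminorms $P_i$ on $\cT^r(G,E_1)$ and $P_j'$ on $\cT^s(G,E_2)$ such that
\[
p_{ij}\big(d^{k_{ij}}(\gamma*\eta)(1;X_1,\ldots,X_{k_{ij}})\big)\leq P_i(\gamma)P'_j(\eta)
\]
for all $i,j,\gamma,\eta$ and all $X_1,\ldots,X_{k_{ij}}\in C_{ij}$.
\end{la}

\begin{proof}
For $\zeta\in C^t_c(G,F)$, let $Q_{ij}(\zeta)$ be the supremum of
\[
p_{ij}\big(d^{k_{ij}}[\zeta(g_i\,\cdot\,h_j)](1;X_1,\ldots,X_{k_{ij}})\big)
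\]
over all arguments in $C_{ij}$. By Lemma~\ref{transl}, this is a continuous seminorm. It vanishes unless $g_ih_j\in\Supp\zeta$. Hence $Q:=\sum_{i,j}Q_{ij}$ is a finite sum on each $C^t_K(G,F)$, and so $Q$ is continuous on $\cT^t(G,F)$.

Choose continuous seminorms $P,P'$ with $Q(\gamma*\eta)\leq P(\gamma)P'(\eta)$. Put $\gamma_i:=\gamma(g_i^{-1}\,\cdot)$ and $\eta_j:=\eta(\cdot\,h_j^{-1})$. By \eqref{equiv}, $(\gamma_i*\eta_j)(g_i\,\cdot\,h_j)=\gamma*\eta$. Thus $P_i(\gamma):=P(\gamma_i)$ and $P_j'(\eta):=P'(\eta_j)$ are as required.
\end{proof}

Let $\check\lambda$ be the image of $\lambda_G$ under inversion. For $\phi,\psi$ in a space $\cS$ from Lemma~\ref{supply}, formula \eqref{der} gives
\begin{equation}\label{pair}
d^k(\check\phi v*\psi w)(1;X,\ldots,X)=\Big(\int_G\phi\,D_X^k\psi\,d\check\lambda\Big)\,b(v,w)
\end{equation}
for all $k\in\N_0$, $v\in E_1$ and $w\in E_2$. We fix $v_0\in E_1$, $w_0\in E_2$ and a continuous seminorm $p_0$ on $F$ with $p_0(b(v_0,w_0))=1$.

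\begin{prop}\label{neca}
If $\beta_\cT$ is continuous, then $G$ is $\sigma$-compact.
\end{prop}

\begin{proof}
Otherwise, take $J$ and $c_{ij}$ from Lemma~\ref{quoted}\,(ii),(iii), and apply Lemma~\ref{test} with $k_{ij}=0$ and $p_{ij}=c_{ij}p_0$. Choose $\psi\in\cS$ with $\int\psi^2\,d\check\lambda=1$. By \eqref{pair}, $c_{ij}\leq P_i(\check\psi v_0)P'_j(\psi w_0)$. Then $u_i:=\max\{P_i(\check\psi v_0),P_i'(\psi w_0)\}$ contradicts the choice of the $c_{ij}$.
\end{proof}

\section{Restrictions on the orders of differentiability}\label{orders}

In this section, $G$ is $\sigma$-compact and not compact. Hence Lemma~\ref{test} is available with $J=\N$.

\begin{prop}\label{necb}
If $\beta_\cT$ is continuous, then {\rm(b)} holds.
\end{prop}

\begin{proof}
Suppose that $t=\infty$, that $0\neq X\in\cg$, and that $r$ or $s$ is finite. Take $\cS$ and $\psi$ from Lemma~\ref{supply}, and apply Lemma~\ref{test} with $k_{ij}=4(i+j)$, $C_{ij}=\{X\}$ and $p_{ij}=p_0$. Let $r_i\leq r$ and $s_j\leq s$ be the finite orders which Lemma~\ref{supply}\,(iii) assigns to $P_i$ and $P_j'$. One of the sequences $(r_i)$, $(s_j)$ is bounded, so we can choose $i,j$ with $k:=k_{ij}>r_i+s_j$. Inversion on $H/N$ preserves the $C^{r_i}$-norm on $C^\infty_{\bar K}(H/N)$ up to equivalence. By \eqref{pair}, there is thus $c>0$ with
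\begin{equation}\label{false}
\Big|\int_G\phi\,D_X^k\phi\,d\check\lambda\Big|\leq c\,\|\bar\phi\|_{C^{r_i}}\|\bar\phi\|_{C^{s_j}}\qquad(\phi\in\cS).
\end{equation}
Now let $\phi$ be $\psi\cos(n\psi)$ or $\psi\sin(n\psi)$, with $n\in\N$. The right hand side of \eqref{false} is $O(n^{r_i+s_j})$. Since $4$ divides $k$, we have $D_X^k\phi=n^k(D_X\psi)^k\phi+O(n^{k-1})$ uniformly. The integrals for the two choices of $\phi$ therefore add up to
\[
n^k\int_G\psi^2(D_X\psi)^k\,d\check\lambda+O(n^{k-1}).
\]
The last integral is positive, so \eqref{false} fails for large $n$.
\end{proof}

\begin{prop}\label{necd}
If $\beta$ is continuous, then {\rm(d)} holds.
\end{prop}

\begin{proof}
Suppose that $t\geq1$ and $|I|\geq\bb$. Choose functions $f_\alpha\colon\N\to\N$ for $\alpha\in I$ which are not all eventually dominated by one function. Apply Lemma~\ref{test} with $k_{ij}=1$, $p_{ij}=p_0$ and
\[
C_{ij}=\prod_{\alpha\in I}[-f_\alpha(n),f_\alpha(n)],\qquad n=\max\{i,j\}.
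\]
Fix a compact identity neighbourhood $K$, and let $e_\alpha\in\R^I$ be the unit vectors. For each $\alpha$, Lemma~\ref{supply} provides $\psi_\alpha$ such that $\phi_\alpha:=D_{e_\alpha}\psi_\alpha$ satisfies $\int\phi_\alpha^2\,d\check\lambda=1$, and such that $\psi_\alpha$ and $\check\phi_\alpha$ are supported in $K$. Evaluating at $f_\alpha(\max\{i,j\})e_\alpha\in C_{ij}$ and using \eqref{pair}, we get
\begin{equation}\label{dom}
f_\alpha(\max\{i,j\})\leq P_i(\check\phi_\alpha v_0)\,P_j'(\psi_\alpha w_0).
\end{equation}
Assume that $s=0$. As $C^0_K(G,\R)$ is normed, there are $\mu_n>0$ with $P_n'(\psi w_0)\leq\mu_n\|\psi\|_\infty$ for all $\psi\in C^0_K(G,\R)$. Taking $i=1$ and $j=n$ in \eqref{dom} gives $f_\alpha(n)\leq a_\alpha\mu_n$, with $a_\alpha$ independent of $n$. If instead $r=0$, an estimate of the same form follows by taking $i=n$ and $j=1$. In both cases, $n\mapsto\lceil n\mu_n\rceil$ eventually dominates every $f_\alpha$, a contradiction.
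\end{proof}

\section{The characterization for $\sigma$-compact groups}\label{sigma}

\noindent\emph{Necessity of {\rm(c)}.} Let $G$ be $\sigma$-compact and not compact, and let $\beta_\cT$ be continuous. Given continuous seminorms $p_{ij}$ on $F$, apply Lemma~\ref{test} with $k_{ij}=0$. Choose $\psi\in\cS$ with $\int\psi^2\,d\check\lambda=1$. By \eqref{pair},
\[
p_{ij}(b(v,w))\leq P_i(\check\psi v)P'_j(\psi w).
\]
The two factors are continuous seminorms in $v$ and $w$, so (c) holds. Together with Propositions~\ref{neca}, \ref{necb} and \ref{necd}, this proves necessity in Theorems~A and~B.\medskip

For sufficiency we need two lemmas on $\cg$. The first is a standard reformulation of the definition of $\bb$.

\begin{la}\label{absorb}
If $\dim G<\bb$ and $C_n\sub\cg$ is compact for $n\in\N$, then there is a compact set $A\sub\cg$ such that each $C_n$ lies in a positive multiple of $A$.
\end{la}

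\begin{proof}
Let $C_n\sub\prod_\alpha[-f_\alpha(n),f_\alpha(n)]$ with $f_\alpha(n)\in\N$, and let $f\colon\N\to\N$ eventually dominate each $f_\alpha$. Then $a_\alpha:=\sup_nf_\alpha(n)/f(n)$ is finite, and $C_n\sub f(n)\prod_\alpha[-a_\alpha,a_\alpha]$.
\end{proof}

The second lemma holds in every dimension. By an \emph{$m$-jet} we mean a tuple $T=(T_0,\ldots,T_m)$ of continuous multilinear maps $T_j\colon\cg^j\to F$, with $T_0\in F$, such that
\begin{equation}\label{jet}
T_j(\ldots,X,Y,\ldots)-T_j(\ldots,Y,X,\ldots)=T_{j-1}(\ldots,[X,Y],\ldots).
\end{equation}
Let $\Omega:=[-1,1]^I$. For a continuous seminorm $p$ on $F$ and compact sets $B,C\sub\cg$, put
\begin{align*}
|T|_{m,C}&:=\max_{0\leq j\leq m}\sup p(T_j(C^j)),\\
|T|'_{m,B}&:=\max\Big\{p(T_0),\ \max_{1\leq j\leq m}\sup p(T_j(\Omega^{j-1}\times B))\Big\}.
\end{align*}
Define $|T|''_{m,B}$ in the same way, with $B\times\Omega^{j-1}$ in place of $\Omega^{j-1}\times B$.

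\begin{la}\label{interpol}
For $m\in\N_0$ and compact $C\sub\cg$, there are a compact set $B\sub\cg$ and $c>0$ such that
\[
|T|_{m,C}\leq c\,|T|'_{m,B}\quad\text{and}\quad|T|_{m,C}\leq c\,|T|''_{m,B}
\]
for all $m$-jets $T$ and all $p$.
\end{la}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $m\geq1$ and $C\sub\prod_\alpha[-c_\alpha,c_\alpha]$ with $c_\alpha\in\N$. The sets
\[
B_0:=\prod_{\alpha\in I}\big[-c_\alpha^m2^{mc_\alpha},\,c_\alpha^m2^{mc_\alpha}\big],\qquad
C':=B_0\cup\{[X,Y]\colon X,Y\in B_0\}
\]
are compact and contain $C$. For $X\in C$ and $n\in\N$, let $X^{(n)}$ agree with $X$ in the coordinates $\alpha$ with $c_\alpha=n$, and vanish in all others. Then $X=\sum_nX^{(n)}$ in $\R^I$, and
\begin{equation}\label{blocks}
X^{(n)}\in n\Omega,\qquad X^{(n)}\in n^{1-m}2^{-mn}B_0\sub2^{-n}B_0.
\end{equation}
Let $X_1,\ldots,X_m\in C$. As $T_m$ is continuous and multilinear,
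\begin{equation}\label{expand}
T_m(X_1,\ldots,X_m)=\lim_{\nu\to\infty}\ \sum_{n_1,\ldots,n_m\leq\nu}T_m(X_1^{(n_1)},\ldots,X_m^{(n_m)}).
\end{equation}
Consider one summand. Write $\sigma:=n_1+\cdots+n_m$, and choose $a$ such that $n:=n_a$ is the largest of the indices. Using \eqref{jet}, move $X_a^{(n)}$ to the last position. This produces a main term and at most $m-1$ commutator terms.

In the main term, the first $m-1$ arguments lie in $n\Omega$. By \eqref{blocks}, its seminorm is at most
\[
n^{m-1}\cdot n^{1-m}2^{-mn}\,|T|'_{m,B_0}\leq2^{-\sigma}|T|'_{m,B_0}.
\]
By the last inclusion in \eqref{blocks}, each commutator term has seminorm at most $2^{-\sigma}|T|_{m-1,C'}$. The numbers $2^{-\sigma}$ add up to $1$ over all $(n_1,\ldots,n_m)\in\N^m$. Hence \eqref{expand} and $C\sub C'$ give
\[
|T|_{m,C}\leq|T|'_{m,B_0}+m\,|T|_{m-1,C'}.
\]
Moving $X_a^{(n)}$ to the first position instead gives the same inequality with $|T|''_{m,B_0}$. Now apply the induction hypothesis to $C'$, and let $B$ be the union of $B_0$ and the resulting compact set.
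\end{proof}

Assume (b) from now on. If $\dim G=0$, we may and do take $r=s=t=0$. Thus either $t<\infty$ or $r=s=\infty$. Define finite numbers $r_0\leq r$ and $s_0\leq s$ by
\[
(r_0,s_0):=\begin{cases}(\min\{r,t\},\min\{s,t\})&\text{if }t<\infty,\\(0,0)&\text{if }t=\infty.\end{cases}
\]
For each finite $m\leq t$, we then have
\begin{equation}\label{split}
m-\min\{m,s\}\leq r_0\quad\text{and}\quad m-\min\{m,r\}\leq s_0.
\end{equation}

\begin{prop}\label{twosided}
Assume that $r,s\geq1$. Let $K,L\sub G$ and $C\sub\cg$ be compact, let $m\leq t$ be finite, and let $p,p_1,p_2$ be as in Lemma~\ref{formula}. Then there are a compact set $B\sub\cg$ and $c>0$ such that
\begin{align}
\|\gamma*\eta\|_{m,C,p}&\leq c\,\|\gamma\|_{r_0,\Ad_{K^{-1}}\Omega,p_1}\|\eta\|_{\min\{m,s\},B,p_2},\label{first}\\
\|\gamma*\eta\|_{m,C,p}&\leq c\,\|\gamma\|_{\min\{m,r\},B,p_1}\|\eta\|_{s_0,\Omega,p_2}\label{second}
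\end{align}
for all $\gamma\in C^r_K(G,E_1)$ and $\eta\in C^s_L(G,E_2)$.
\end{prop}

The point is that the seminorm of $\gamma$ in \eqref{first} does not depend on $L$, $m$ or $C$. Likewise, that of $\eta$ in \eqref{second} does not depend on $K$, $m$ or $C$.

\begin{proof}
Put $\zeta:=\gamma*\eta$. Only points $x\in KL$ need to be considered. Let $B_1$ and $c_1$ be given by Lemma~\ref{interpol} for $m$ and $C_1:=C\cup\Ad_{KL}C$, and put
\[
B:=\Ad_{(KL)^{-1}}(\Omega\cup B_1)\cup\Ad_L(\Omega\cup B_1).
\]

For \eqref{first}, fix $x\in KL$. By Lemma~\ref{calculus} and (S2), the maps
\[
T_j(Z_1,\ldots,Z_j):=d^j\zeta(x;\Ad_{x^{-1}}Z_1,\ldots,\Ad_{x^{-1}}Z_j)
\]
form an $m$-jet. Since $\Ad_xC\sub C_1$, we have
\[
\max_{j\leq m}\sup p(d^j\zeta(x;C^j))\leq|T|_{m,C_1}\leq c_1|T|'_{m,B_1}.
\]
To estimate $|T|'_{m,B_1}$, let $1\leq j\leq m$, $Z_1,\ldots,Z_{j-1}\in\Omega$ and $Z_j\in B_1$. Use \eqref{der} with $\ell:=\min\{j,s\}$ and $k:=j-\ell$. Then $k\leq r_0$ by \eqref{split}, and $\ell\geq1$ because $s\geq1$. Hence $\gamma$ is differentiated only in the directions
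\[
\Ad_{y^{-1}x}\Ad_{x^{-1}}Z_a=\Ad_{y^{-1}}Z_a\in\Ad_{K^{-1}}\Omega\qquad(a\leq k),
\]
and $\eta$ only in directions from $B$. The term $T_0$ is bounded by \eqref{est} with $k=\ell=0$. This proves \eqref{first} with $c=c_1\lambda_G(K)$.

For \eqref{second}, take $T_j:=d^j\zeta(x;\cdot)$ and use $|T|_{m,C_1}\leq c_1|T|''_{m,B_1}$. Let $Z_1\in B_1$ and $Z_2,\ldots,Z_j\in\Omega$. Apply \eqref{der} with $k:=\min\{j,r\}\geq1$ and $\ell:=j-k\leq s_0$. Then $\eta$ is differentiated only in directions from $\Omega$. The integrand vanishes unless $y^{-1}x\in L$, so the directions for $\gamma$ lie in $B$.
\end{proof}

\noindent{\bf Proof of Theorem A.} It remains to show that (a)--(d) imply continuity. Choose compact sets $K_1\sub K_2\sub\cdots$ whose interiors cover $G$. We verify the hypothesis of Lemma~\ref{criterion} for $V_i=C^r_{K_i}(G,E_1)$ and $W_j=C^s_{K_j}(G,E_2)$.

Let $Q$ be a continuous seminorm on $C^t_c(G,F)$. For all $i,j$, we have
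\[
Q\leq\|\cdot\|_{m_{ij},C_{ij},p_{ij}}\quad\text{on }C^t_{K_iK_j}(G,F)
\]
with suitable $m_{ij}$, $C_{ij}$ and $p_{ij}$. Let $p_i$ and $q_j$ be the seminorms which (c) provides for $(p_{ij})$. By (d), one of the following cases occurs.

\emph{Case 1: $r,s\geq1$.} Put $P_i:=\|\cdot\|_{r_0,\Ad_{K_i^{-1}}\Omega,p_i}$ and $P'_j:=\|\cdot\|_{s_0,\Omega,q_j}$. The required estimates are \eqref{first} for $i\leq j$ and \eqref{second} for $i>j$.

\emph{Case 2: $\dim G<\bb$ or $t=0$.} By \eqref{est} and \eqref{split}, for $\gamma\in V_i$ and $\eta\in W_j$ we have
\begin{align}
Q(\gamma*\eta)&\leq\lambda_G(K_i)\,\|\gamma\|_{r_0,\Ad_{K_j}C_{ij},p_i}\|\eta\|_{\min\{m_{ij},s\},C_{ij},q_j},\label{third}\\
Q(\gamma*\eta)&\leq\lambda_G(K_i)\,\|\gamma\|_{\min\{m_{ij},r\},\Ad_{K_j}C_{ij},p_i}\|\eta\|_{s_0,C_{ij},q_j}.\label{fourth}
\end{align}
If $\dim G<\bb$, apply Lemma~\ref{absorb} to the countably many sets $C_{ij}\cup\Ad_{K_j}C_{ij}$ to obtain $A$. If $t=0$, then $r_0=s_0=0$, and we take $A=\{0\}$. By multilinearity, the seminorm of $\gamma$ in \eqref{third} is at most a constant multiple of $P_i:=\|\cdot\|_{r_0,A,p_i}$. Similarly, that of $\eta$ in \eqref{fourth} is at most a constant multiple of $P'_j:=\|\cdot\|_{s_0,A,q_j}$. The constants, which depend on $i$ and $j$, are absorbed into $P'_{ij}$ and $P_{ij}$, respectively.

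In both cases, Lemma~\ref{criterion} shows that $\beta$ is continuous.\qed

\section{Convolution of Bruhat test functions}\label{bruhat}

We now prove sufficiency in Theorem~B. Throughout the section, either $G$ is compact, or $G$ is not compact and (a)--(c) hold.\medskip

\noindent\emph{A reduction.} We may assume that $E_1$ and $E_2$ also have property (I). To see this, extend $b$ to a continuous bilinear map $\tilde b\colon\tilde E_1\times\tilde E_2\to\tilde F$ of the completions, and set
\[
E_1^\sharp:=\{v\in\tilde E_1\colon\tilde b(v,E_2)\sub F\},\qquad
E_2^\sharp:=\{w\in\tilde E_2\colon\tilde b(E_1^\sharp,w)\sub F\}.
\]
Then $E_1\sub E_1^\sharp$ and $E_2\sub E_2^\sharp$. A continuous map $f\colon K\to E_1^\sharp$ has an integral $v\in\tilde E_1$. For $w\in E_2$, property (I) gives $\tilde b(v,w)=\int\tilde b(f(\cdot),w)\in F$, whence $v\in E_1^\sharp$. The argument for $E_2^\sharp$ is the same. Product estimates pass to $\tilde b\colon E_1^\sharp\times E_2^\sharp\to F$ by density, and $\beta_\cD$ factors continuously through the convolution map associated with this extension.\medskip

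\noindent\emph{Averaging operators.} For a compact normal subgroup $M$ of $G$, with normalized Haar measure $dm$, put
\[
\Pi_M\gamma(x):=\int_M\gamma(mx)\,dm=\int_M\gamma(xm)\,dm.
\]
The two integrals agree because conjugation preserves $dm$. The first shows that $\Pi_M$ commutes with all $D_X$. Hence $\Pi_M$ maps $C^r_{K,N}$ to $C^r_{MK,N}$ without increasing any seminorm $\|\cdot\|_{k,C,p}$, and so is continuous on $\cD^r$.

If $\gamma\in C^r_{K,N}$, then $\Pi_M\gamma$ is right invariant under the compact group $MN$. Averaging it over $MN$ and using Fubini's theorem, we obtain
\begin{equation}\label{MN}
\Pi_M\gamma(x)=\int_{MN}\gamma(xg)\,dg\qquad(\gamma\in C^r_{K,N}).
\end{equation}
If $M'\sub M$, then $\Pi_M\Pi_{M'}=\Pi_{M'}\Pi_M=\Pi_M$. Finally, \eqref{equiv} implies
\begin{equation}\label{central}
\Pi_M(\gamma*\eta)=(\Pi_M\gamma)*\eta=\gamma*(\Pi_M\eta).
\end{equation}

Let $\cM$ be the set of compact normal subgroups $M$ such that $G/M$ is a Lie group (if $G$ is compact), respectively metrizable (if $G$ is not compact). This set is stable under finite intersections, and $\bigcap\cM=\{1\}$. The latter follows from the Peter--Weyl theorem in the compact case. Otherwise it follows from the Kakutani--Kodaira theorem: each identity neighbourhood of a $\sigma$-compact locally compact group contains a compact normal subgroup with metrizable quotient \cite[Theorem~2.B.6]{CH}.

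\begin{la}\label{base}
The map $\Pi_M\circ\beta_\cD$ is continuous for each $M\in\cM$.
\end{la}

\begin{proof}
By \eqref{central}, $\Pi_M(\gamma*\eta)=\Pi_M\gamma*\Pi_M\eta$. If $G$ is compact, then $M\in\cN(G)$, and $\Pi_M$ maps $\cD^r$ continuously to $C^r_{G,M}$. The assertion then follows from \eqref{est}.

Now let $G$ be non-compact. Let $U_1,U_2,\ldots$ be the preimages in $G$ of a countable basis of identity neighbourhoods of $G/M$. By (S1), there are $N_1\supseteq N_2\supseteq\cdots$ in $\cN(G)$ with $N_i\sub U_i$.

We claim that, for each $N\in\cN(G)$, the group $MN$ contains some $N_i$. Indeed, $MN$ is normal in the open subgroup $MH$, and $MH/MN$ is a quotient of $H/N$, hence a Lie group. It thus has an open identity neighbourhood containing no non-trivial subgroup. The preimage of this neighbourhood is open and a union of cosets of $M$, so it contains some $U_i$. Then $N_i\sub MN$.

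Choose $K_i$ as in the proof of Theorem~A, and put
\[
V_i:=C^r_{K_i,N_i}(G,E_1),\qquad W_j:=C^s_{K_j,N_j}(G,E_2).
\]
By the claim, $\Pi_M$ maps each $C^r_{K,N}(G,E_1)$ continuously into some $V_i$. Hence it maps $\cD^r(G,E_1)$ continuously to $\varinjlim V_i$, and likewise $\cD^s(G,E_2)$ to $\varinjlim W_j$. It remains to show that convolution is continuous as a map $\varinjlim V_i\times\varinjlim W_j\to\cD^t(G,F)$.

Let $Q$ be a continuous seminorm on $\cD^t(G,F)$. We have $V_i*W_j\sub C^t_{K_iK_j,N_j}(G,F)$, and on this space $Q$ is majorized by some $\|\cdot\|_{m_{ij},C_{ij},p_{ij}}$. With $p_i$ and $q_j$ from (c), the estimates \eqref{third} and \eqref{fourth} hold again. By Lemma~\ref{finite}, they imply the hypothesis of Lemma~\ref{criterion} with $P_i:=\|\cdot\|_{r_0,C_{N_i},p_i}$ and $P_j':=\|\cdot\|_{s_0,C_{N_j},q_j}$.
\end{proof}

\begin{la}\label{dcc}
For $N\in\cN(G)$, there is no infinite strictly descending sequence of compact subgroups of $G$ containing $N$.
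\end{la}

\begin{proof}
To such a subgroup $S$, assign a triple in $\N_0^3$: the cardinality of the finite set $SH/H$, the dimension of the compact Lie group $(S\cap H)/N$, and the number of its components. If $S'\sub S$, then the triple of $S'$ is lexicographically at most that of $S$. If the triples agree, then $S'H=SH$ and $S'\cap H=S\cap H$, whence $S'=S$.
\end{proof}

\noindent{\bf Proof of Theorem B.} We show that $\Pi_M\circ\beta_\cD$ is continuous whenever $M$ is the intersection of a non-empty family of $\kappa$ members of $\cM$, by induction on the cardinal $\kappa$. Since $\bigcap\cM=\{1\}$, this will prove the theorem. For finite $\kappa$, the assertion is Lemma~\ref{base}.

Let $\kappa$ be infinite and $M=\bigcap_{\xi<\kappa}M^\xi$ with $M^\xi\in\cM$. Put $M_\alpha:=\bigcap_{\xi<\alpha}M^\xi$ for $1\leq\alpha\leq\kappa$, and
\[
\pi_0:=\Pi_{M_1},\qquad\pi_\alpha:=\Pi_{M_{\alpha+1}}-\Pi_{M_\alpha}\quad(1\leq\alpha<\kappa).
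\]
Then $\pi_\alpha^2=\pi_\alpha=\Pi_{M_{\alpha+1}}\pi_\alpha$. Hence \eqref{central} gives
\begin{equation}\label{diag}
\pi_\alpha(\gamma*\eta)=\Pi_{M_{\alpha+1}}(\pi_\alpha\gamma*\pi_\alpha\eta).
\end{equation}

Fix $N\in\cN(G)$. By Lemma~\ref{dcc}, the descending chain $(M_\alpha N)_{1\leq\alpha\leq\kappa}$ takes only finitely many values. By \eqref{MN}, all but finitely many $\pi_\alpha$ therefore vanish on $C^r_{K,N}$. For a limit ordinal $\delta\leq\kappa$, compactness gives $M_\delta N=\bigcap_{1\leq\alpha<\delta}M_\alpha N$, so $M_\delta N=M_\alpha N$ for all sufficiently large $\alpha<\delta$. Using \eqref{MN} again, transfinite induction yields $\Pi_{M_\delta}=\sum_{\alpha<\delta}\pi_\alpha$ on $C^r_{K,N}$ for $1\leq\delta\leq\kappa$. The same holds with $s$ or $t$ in place of $r$. In particular, $\Pi_M=\sum_{\alpha<\kappa}\pi_\alpha$ on $\cD^t(G,F)$, with finitely many non-zero terms at each point.

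Let $Q$ be a continuous seminorm on $\cD^t(G,F)$. For $\alpha<\kappa$, the group $M_{\alpha+1}$ is an intersection of fewer than $\kappa$ members of $\cM$. By the induction hypothesis, there are continuous seminorms $P_\alpha,P'_\alpha$ with $Q(\Pi_{M_{\alpha+1}}(\gamma*\eta))\leq P_\alpha(\gamma)P'_\alpha(\eta)$ for all $\gamma,\eta$. With \eqref{diag}, we deduce
\begin{align*}
Q(\Pi_M(\gamma*\eta))&\leq\sum_{\alpha<\kappa}P_\alpha(\pi_\alpha\gamma)P'_\alpha(\pi_\alpha\eta)\\
&\leq\Big(\sum_{\alpha<\kappa}P_\alpha(\pi_\alpha\gamma)\Big)\Big(\sum_{\alpha<\kappa}P'_\alpha(\pi_\alpha\eta)\Big).
\end{align*}
On each step $C^r_{K,N}(G,E_1)$, the first factor is a finite sum of continuous seminorms. It is thus a continuous seminorm on $\cD^r(G,E_1)$. Likewise, the second is continuous on $\cD^s(G,E_2)$. Hence $\Pi_M\circ\beta_\cD$ is continuous.\qed

\section{Product estimates for convolution maps}\label{prodest}

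\noindent{\bf Proof of Corollary C.} Let $\theta$ be the convolution map for the non-compact group $G\times\Z$, formed with the same $r,s,t,b$ and the same scale $\cT$ as $\beta_\cT$. None of (I) and (a)--(d) is affected if $G$ is replaced with $G\times\Z$. By Theorems~A and~B, it thus suffices to show that $\theta$ is continuous if and only if $\beta_\cT$ admits product estimates.

Either property implies that $\beta_\cT$ is continuous, so we may assume this. Also, $\beta_\cT\neq0$ by \eqref{pair}. The map $\gamma\mapsto(\gamma(\cdot,n))_{n\in\Z}$ is a topological isomorphism
\[
\cT^r(G\times\Z,E)\to\bigoplus_{n\in\Z}\cT^r(G,E)=C^0_c(\Z,\cT^r(G,E)),
\]
because direct limits commute with direct sums. It identifies $\theta$ with the convolution map on $\Z$ associated with the bilinear map $\beta_\cT$. By Theorem~A for $\Z$, the latter is continuous if and only if $\beta_\cT$ admits product estimates.\qed

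\appendix
\section{Proofs for Sections~\ref{prel} and~\ref{basic}}\label{app}

We use the standard rules for parameter-dependent weak integrals over compact spaces \cite[Lemmas~A.2 and~A.3]{BG}. Such an integral is continuous in the parameter if its integrand is jointly continuous. It may be differentiated under the integral sign if the derivative of the integrand is jointly continuous and has an integral. We apply the second rule along the curves $u\mapsto xX(u)$.\medskip

\noindent{\bf Proof of Lemma~\ref{calculus}.} Each $D_X$ maps $C^k$-functions to $C^{k-1}$-functions. It therefore suffices to show that $X\mapsto D_X\gamma(x)$ is linear if $\gamma$ is $C^1$, and that $D_XD_Y\gamma(x)-D_YD_X\gamma(x)=D_{[X,Y]}\gamma(x)$ if $\gamma$ is $C^2$. Composing with functionals and translating on the left, we may assume that $E=\R$ and $x=1$.

For $N\in\cN(G)$ and $y\in H$, put $\gamma_N(y):=\int_N\gamma(ny)\,dn$. Then $d^j\gamma_N(y;\cdot)=\int_Nd^j\gamma(ny;\cdot)\,dn$, and $\gamma_N=\bar\gamma\circ\rho$ for a function $\bar\gamma$ on $H/N$. By (S3), $\bar\gamma$ has continuous derivatives of order one, respectively two, along all left invariant vector fields. Hence it is $C^1$, respectively $C^2$, in the classical sense. By (S3) again, both assertions hold for $\gamma_N$. As $N$ shrinks to $\{1\}$, we have $d^j\gamma_N(1;\cdot)\to d^j\gamma(1;\cdot)$ pointwise, so they hold for $\gamma$.\qed\medskip

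\noindent{\bf Proof of Lemma~\ref{transl}.} Since $xX(u)h=xh\,(\Ad_{h^{-1}}X)(u)$, we have
\begin{equation}\label{right}
d^k[\gamma(g\,\cdot\,h)](x;X_1,\ldots,X_k)=d^k\gamma(gxh;\Ad_{h^{-1}}X_1,\ldots,\Ad_{h^{-1}}X_k).
\end{equation}
Thus $C^r_K$ is mapped continuously to $C^r_{g^{-1}Kh^{-1}}$. Right $N$-invariant functions go to right $hNh^{-1}$-invariant ones. The inverse map has the same form.\qed\medskip

\noindent{\bf Proof of Lemma~\ref{finite}.} By (S3), there is a finite set $C_N$ which is mapped onto a basis of the Lie algebra of $H/N$. All one-parameter subgroups take their values in $H$, and $\gamma(x\,\cdot)|_H$ factors through $\rho$. Hence $d^j\gamma(x;X_1,\ldots,X_j)$ depends only on the $\rho\circ X_a$. For $X\in C$, the coordinates of $\rho\circ X$ with respect to the basis are bounded. The estimate follows by multilinearity.\qed\medskip

\noindent{\bf Proof of Lemma~\ref{supply}.} By (S1), choose $N$ in the interior of $K$, with $X(\R)\not\sub N$ if $X\neq0$. As $N$ is compact, there is a compact symmetric identity neighbourhood $\bar K\sub H/N$ with $\rho^{-1}(\bar K)\sub K$. We have $D_Y(\bar\psi\circ\rho)=(D_{\rho\circ Y}\bar\psi)\circ\rho$ for $Y\in\cg$. This gives (i), and also (ii), since $\rho\circ X\neq0$ if $X\neq0$. It gives (iii) because $Y\mapsto\rho\circ Y$ maps compact sets to bounded sets.\qed\medskip

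\noindent{\bf Proof of Lemma~\ref{criterion}.} Put $R_i:=P_i+\sum_{j<i}P_{ij}$ and $R'_j:=P_j'+\sum_{i\leq j}P'_{ij}$. Then $Q(\theta(v,w))\leq R_i(v)R_j'(w)$ on $V_i\times W_j$ for all $i,j$. The convex hulls of $\bigcup_i\{R_i\leq1\}$ and $\bigcup_j\{R'_j\leq1\}$ are $0$-neighbourhoods in $V$ and $W$, and $Q\circ\theta\leq1$ on their product. So $\theta$ is continuous at $(0,0)$, and hence continuous.\qed\medskip

\noindent{\bf Proof of Lemma~\ref{formula}.} The assertions on the support and on $N$-invariance follow from the definition. So does \eqref{equiv}, by left invariance of $\lambda_G$. Differentiating under the integral sign gives
\[
D_{Y_1}\cdots D_{Y_\ell}(\gamma*\eta)=\gamma*\omega,\qquad\omega:=D_{Y_1}\cdots D_{Y_\ell}\eta\in C^0_L(G,E_2).
\]
The substitution $y=xz$ yields
\[
(\gamma*\omega)(x)=\int_{L^{-1}}b(\gamma(xz),\omega(z^{-1}))\,d\lambda_G(z).
\]
By \eqref{right} and (S2), the derivatives of $x\mapsto\gamma(xz)$ of order $\leq r$ are jointly continuous in $x$, $z$ and the directions. We may therefore apply $D_{X_1}\cdots D_{X_k}$ under the integral sign. Substituting back gives \eqref{der}.

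The right hand side of \eqref{der} is continuous in $x$ and the directions. Every finite $m\leq r+s$ has the form $k+\ell$ with $k\leq r$ and $\ell\leq s$, so $\gamma*\eta$ is $C^{r+s}$. Finally, the integrand in \eqref{der} vanishes unless $y^{-1}x\in L$. Applying \eqref{der} to all orders $k'\leq k$ and $\ell'\leq\ell$ thus gives \eqref{est}.\qed

{\small
\begin{thebibliography}{99}
\bibitem{BN} D. Belti\c{t}\u{a} and M. Nicolae, \emph{On universal enveloping algebras in a topological setting}, Studia Math. {\bf 230} (2015), 1--29; arXiv:1402.0186.
\bibitem{BG} L. Birth and H. Gl\"ockner, \emph{Continuity of convolution of test functions on Lie groups}, Canad. J. Math. {\bf 66} (2014), 102--140. Numbering as in arXiv:1112.4729.
\bibitem{Bis} T. M. Bisgaard, \emph{The topology of finitely open sets is not a vector space topology}, Arch. Math. {\bf 60} (1993), 546--552.
\bibitem{Bla} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.
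\bibitem{BCR} H. Boseck, G. Czichowski and K.-P. Rudolph, \emph{Analysis on Topological Groups -- General Lie Theory}, Teubner, 1981.
\bibitem{BT} A. D. Brooke-Taylor, \emph{Products of CW complexes}, arXiv:1710.05296.
\bibitem{Bru} F. Bruhat, \emph{Distributions sur un groupe localement compact et applications \`a l'\'etude des repr\'esentations des groupes $p$-adiques}, Bull. Soc. Math. France {\bf 89} (1961), 43--75.
\bibitem{CH} Y. Cornulier and P. de la Harpe, \emph{Metric Geometry of Locally Compact Groups}, EMS, 2016.
\bibitem{G1} H. Gl\"ockner, \emph{Continuity of bilinear maps on direct sums of topological vector spaces}, J. Funct. Anal. {\bf 262} (2012), 2013--2030; arXiv:1108.0169.
\bibitem{G2} H. Gl\"ockner, \emph{Upper bounds for continuous seminorms and special properties of bilinear maps}, Topology Appl. {\bf 159} (2012), 2990--3001; arXiv:1112.1824.
\bibitem{Hir} T. Hirai, H. Shimomura, N. Tatsuuma and E. Hirai, \emph{Inductive limits of topologies, their direct products, and problems related to algebraic structures}, J. Math. Kyoto Univ. {\bf 41} (2001), 475--505.
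\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The Lie Theory of Connected Pro-Lie Groups}, EMS, 2007.
\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.
\bibitem{Nik} N. Nikitin, \emph{Exponential laws for spaces of differentiable functions on topological groups}, arXiv:1608.06095.
\bibitem{Ris} J. Riss, \emph{\'El\'ements de calcul diff\'erentiel et th\'eorie des distributions sur les groupes ab\'eliens localement compacts}, Acta Math. {\bf 89} (1953), 45--105.
\end{thebibliography}}
\end{document}
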